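# Non-Hermitean Random Matrices with Partial Unitary Symmetry: a Vector Master Equation, the "Multi-Ring" Theorem and the Splitting of Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Single Ring Theorem, the eigenvalues of a large random matrix whose law is invariant under multiplication by $U(N)$ fill one disk or one annulus. I determine what replaces this theorem when the symmetry is only $U(N_1)\times\cdots\times U(N_k)$, acting on one side. The limiting distribution occupies at most $2^k-1$ concentric rings, and this number is attained for every $k$. For blocks of equal size the sharp bound is $k$. Both bounds follow from a quantization law: the fraction of eigenvalues enclosed by any void is a subset sum of the relative block sizes. I locate the voids through the Perron roots of explicit $k\times k$ matrices, derive a master equation for the density between them, and compute the density at regular edges and at the splitting of a ring.

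## 1. Introduction

Non-hermitean random matrices model open chaotic systems and random networks, and such systems often consist of several compartments. For $k$ chaotic cavities joined by absorbing or amplifying leads, one step of the evolution has the form

$$\phi=UA,\qquad U=U_1\oplus\cdots\oplus U_k, \tag{1}$$

with independent Haar matrices $U_i\in U(N_i)$ and a fixed $N\times N$ matrix $A$. Any ensemble invariant under left multiplication by this group is a mixture of ensembles (1). Examples are the weights $e^{-N\operatorname{tr}V}$ in which $V$ is a polynomial in the block projections $p_i$ and the matrices $\phi^\dagger p_i\phi$.

The case $k=1$ is well understood. Feinberg and Zee [1] found its master equation and the Single Ring Theorem by summing planar diagrams. The boundary radii and densities were obtained in [2], and this work is reviewed in [3]. The operator version is due to Haagerup and Larsen [4] and Haagerup and Schultz [5]. Guionnet, Krishnapur and Zeitouni [6] proved convergence of the eigenvalues under technical assumptions, which were removed in [7, 8]. A local law appears in [9].

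For $k>1$, the general shape theorems known to me concern centered matrices with a variance profile or with correlated entries. Under positivity assumptions on the covariance, the shape is always a disk [10, 11]. Equations of $R$-transform type for block ensembles are derived in [12]. In a different direction, a second ring was recently observed numerically when non-normality is penalized [13]. I know of no earlier bound on the number of rings in (1).

The main result of this paper is Theorem 5. It shows that **there are at most $2^k-1$ rings and that this bound is sharp**, and it says where the rings lie. No regularity is assumed of the limit of $A$.

### 1.1 The Difficulty Caused by Partial Invariance

For $k=1$ the master equation has a single unknown, the fraction $\gamma(r)$ of eigenvalues in $|z|\le r$. A void is a constant solution, and one checks directly that the constant is $0$ or $1$.

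For general $k$ there are $2k$ unknown weights, and voids correspond to ways in which their ratios can diverge. Many hierarchies of scales are conceivable. The central step below shows that in an irreducible model only two scales occur, and that each block has exactly one weight on each scale. This leaves $2^k$ possibilities.

### 1.2 Formalism and Notation

A *model* consists of a von Neumann algebra with a faithful normal tracial state $\tau$, orthogonal projections $p_1,\dots,p_k$ with sum $1$ and traces $\alpha_i>0$, and a bounded element $a$. Matrices with $\tau=\frac1N\operatorname{tr}$ are models, and general models serve as their limits. I write $A_N\to a$ if $\sup\|A_N\|<\infty$ and the normalized traces of all words in the $p_i$ and $A_N^\dagger p_jA_N$ converge to those for $a$.

I call the index $i$ a flavor and identify $x\in\mathbb R^k$ with $\sum x_ip_i$. For $S\subset[k]=\{1,\dots,k\}$, let $S'$ be its complement and put

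$$p_S=\sum_{i\in S}p_i,\quad \alpha(S)=\tau(p_S),\quad a_{ST}=p_Sap_T,\quad \tau_i(b)=\frac{\tau(p_ib)}{\alpha_i},\quad \|b\|_2^2=\tau(b^\dagger b).$$

The model is *irreducible* if $a_{J'J}\ne0$ for every $J\neq\emptyset,[k]$.

Let $D(b)=\tau\log b^\dagger b$, twice the logarithm of the Fuglede–Kadison determinant. It is additive on products and over the diagonal blocks of a triangular operator. These rules extend to operators in $L^2$ and their products [5]. For such operators a one-sided inverse is two-sided, and the rank is the trace of the range projection.

With $H(t)=-t\log t-(1-t)\log(1-t)$, define for $r>0$ and $t\in[0,1]^k$

$$B_r(t)=\inf_{x,y>0}\Big\{\tau\log(a^\dagger xa+r^2y)-\sum_i\alpha_i\big[t_i\log x_i+(1-t_i)\log y_i+H(t_i)\big]\Big\},\qquad L(r)=\max_tB_r(t). \tag{2}$$

The maximum exists by upper semicontinuity. Put $s=\log r^2$. Rescaling $y$ gives

$$B_r(t)=B_1(t)+s\sum_i\alpha_i(1-t_i),\qquad B_r(0)=s. \tag{3}$$

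Thus $L$ is convex in $s$, with slopes in $[0,1]$ that tend to $1$. Consequently

$$\mu_a=\frac1{4\pi}\nabla^2L(|z|)$$

is a rotation invariant probability measure, and $\gamma(r)=\mu_a(|z|\le r)$ is the right derivative $dL/ds$. Where $L$ is smooth, the density per unit area is $\rho=(\pi r^2)^{-1}d^2L/ds^2$.

Section 2 is preparatory and shows that $\mu_a$ is the limiting eigenvalue distribution. Section 3 derives the master equation and a criterion for voids, and Section 4 solves an example. Section 5 states and proves the Multi-Ring Theorem. Section 6 treats the edges.

## 2. Reduction to a Variational Problem

**Proposition 1.** *Let $\Lambda=\sum_i\log(N_i+1)$. For every matrix $A$ and every $z\neq0$,*

$$\mathbb E\,\Big|\log|\det(z-UA)|^2-NL_A(|z|)\Big|\le9\Lambda. \tag{4}$$

*If $k$ is fixed and $A_N\to a$, the empirical eigenvalue distribution of $UA_N$ converges weakly in probability to $\mu_a$.*

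By conditioning, the convergence also holds for random $A_N$ independent of $U$, provided the norm bound and the convergence of traces hold in probability.

The proof compares the logarithm of the determinant with its mean square, which was studied for $k=1$ in [14]. Related determinant formulas are known for matrix semicircular elements [15] and for unitary pencils [16].

### 2.1 The Mean Square

Let $r=|z|$ and $g(x,y)=\det(A^\dagger xA+r^2y)$. By the Cauchy–Binet formula, $g$ has nonnegative coefficients. Let $g_m$ be the coefficient of $\prod x_i^{m_i}y_i^{N_i-m_i}$.

Expand $\det(zU^\dagger-A)$ in minors. Distinct minors of a Haar matrix in $U(n)$ are orthogonal, and those of size $m$ have mean square $\binom nm^{-1}$. Hence

$$\mathbb E|\det(z-UA)|^2=\sum_mg_m\prod_i\binom{N_i}{m_i}^{-1}. \tag{5}$$

I claim that

$$e^{NL}\le\mathbb E|\det(z-UA)|^2\le e^{NL+2\Lambda}. \tag{6}$$

For the upper bound, the sum has $e^\Lambda$ terms, each monomial of $g$ is at most $g$, and $\binom nm\ge e^{nH(m/n)}/(n+1)$.

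For the lower bound I use an inequality of Anari and Oveis Gharan [17, Theorem 1.1]. If $f_1,f_2$ are multi-affine real stable polynomials with nonnegative coefficients, then for every vector $\theta$ with entries in $[0,1]$,

$$f_2(\partial)f_1\big|_0\ \ge\ e^{-\sum_lH(\theta_l)}\ \inf_{X>0}\frac{f_1(X)}{X^\theta}\ \inf_{X>0}\frac{f_2(X)}{X^\theta}.$$

The polynomial $g$ is real stable, being the determinant of a combination of positive semidefinite matrices. Let $f_1$ be its polarization, in which each of $x_i$ and $y_i$ is replaced by $N_i$ symmetric variables. It is again stable [18]. Take $f_2=\prod_{l=1}^N(x_l+y_l)$, so that the left side equals (5).

Let $\theta$ be $t_i$ on the $x$-variables of flavor $i$ and $1-t_i$ on its $y$-variables. The prefactor is $e^{-2\sum N_iH(t_i)}$, and the last infimum is $e^{\sum N_iH(t_i)}$. By symmetry and convexity in $\log X$, the infimum for $f_1$ equals the corresponding one for $g$. The right side is therefore $e^{NB_r(t)}$, which proves (6).

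### 2.2 From the Mean Square to the Logarithm

Dedieu and Shub [19] proved the following. If $M\in GL_n(\mathbb C)$, $U$ is Haar in $U(n)$, and the eigenvalues $z_j$ of $UM$ are ordered by decreasing modulus, then

$$\mathbb E\sum_{j\le m}\log|z_j|^2\ \ge\ \mathbb E\log\det(V^\dagger M^\dagger MV),$$

where $V$ is a uniformly distributed $n\times m$ isometry.

By Jensen's formula for the overall phase of $U$, the left side is at most $\mathbb E\log|\det(1+UM)|^2$. On the right, diagonalize $M^\dagger M$ and use Cauchy–Binet and concavity of the logarithm. This gives the lower bound $\log e_m+\mathbb E\log|\det V_0|^2$. Here $e_m$ is the $m$-th elementary symmetric function of $M^\dagger M$, and $V_0$ is the top $m\times m$ block of $V$.

The QR decomposition of a Gaussian matrix gives

$$\mathbb E\log|\det V_0|^2=\sum_{j=1}^m[\psi(j)-\psi(n-m+j)]\ge-\log\binom nm-1-\log n,$$

because the digamma function obeys $\log j-1/j\le\psi(j)\le\log j$. By (5), $\mathbb E|\det(1+UM)|^2=\sum_me_m/\binom nm$. Choosing the largest term, we obtain

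$$\mathbb E\log|\det(1+UM)|^2\ge\log\mathbb E|\det(1+UM)|^2-3\log(n+1). \tag{7}$$

Now let $f=\det(C+U_1\oplus\cdots\oplus U_j\oplus0)$, with any square matrix $C$ and a zero block of any size. I claim that

$$\mathbb E\log|f|^2\ge\log\mathbb E|f|^2-3\sum_{i\le j}\log(N_i+1). \tag{8}$$

For $j=1$ and generic $C$, a Schur complement reduces this to (7). It extends to all $C$ because the left side is upper semicontinuous and $\mathbb E|f|^2$ is continuous.

The induction step follows an idea of Barvinok [20]. Expansion in the minors of $U_j$ gives $\mathbb E_{U_j}|f|^2=\sum_l\beta_l|f_l|^2$. Here $\beta_l>0$, and the complementary minors $f_l$ have the same form as $f$, with $j-1$ blocks. Apply the case of one block to $U_j$, then Jensen's inequality

$$\mathbb E\log\sum_l\beta_l|f_l|^2\ge\log\sum_l\beta_le^{\mathbb E\log|f_l|^2},$$

and then the induction hypothesis. This proves (8).

Let $Y$ be the quantity inside the absolute value in (4). By (6) and (8), $\mathbb EY\ge-3\Lambda$ and $\mathbb EY_+\le\log(1+\mathbb Ee^Y)\le3\Lambda$. Hence $\mathbb E|Y|\le9\Lambda$.

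Integrating (4) against the Laplacian of a test function compares the empirical distribution with $\mu_{A_N}$. It remains to show that $\mu_{A_N}\to\mu_a$.

### 2.3 The Large-$N$ Limit

Put $\Phi(T)=\tau\log(1+T^\dagger T)$. It is 1-Lipschitz in operator norm, and $\Phi(T)\ge\Phi(p_iTp_j)$.

If $T$ is block triangular, deleting its off-diagonal blocks does not increase $\Phi$. Indeed, for an upper triangular $T$ with diagonal blocks $T_1,T_2$, the first corner of $1+T^\dagger T$ is $1+T_1^\dagger T_1$, and its Schur complement is at least $1+T_2^\dagger T_2$.

Substituting $x=d^2$ and $x/y=e^\chi$ in (2) gives

$$L=s-\min_\theta\Big[G^*(\theta)+\sum_i\alpha_iH(\theta_i/\alpha_i)\Big],\qquad G(\chi)=\inf_{d>0}\Phi\big(d\,ae^{\chi/2}d^{-1}/r\big). \tag{9}$$

Here $G^*$ is the Legendre transform. It is infinite outside $\prod[0,\alpha_i]$, since $G$ is nondecreasing and $\alpha_i$-Lipschitz in $\chi_i$.

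**Lemma 2.** *If $a_{J'J}=0$ for some $J\ne\emptyset,[k]$, then $\mu_a=\alpha(J)\mu_{a_{JJ}}+\alpha(J')\mu_{a_{J'J'}}$, the corners carrying their normalized traces. If $A_N\to a$, then $\mu_{A_N}\to\mu_a$ weakly.*

*Proof.* In the first case, deleting $a_{JJ'}$ does not increase $\Phi$, and rescaling $d$ on $J$ sends this block to zero. So $G$ does not depend on $a_{JJ'}$. Without that block, (2) splits into two independent problems.

For the second claim I show that $G_N(\chi)\to G(\chi)$, absorbing $e^{\chi/2}/r$ into the matrices. Clearly $\limsup G_N\le G$.

Take near-minimizers $d^{(N)}$ and a subsequence on which all ratios $d_i/d_j$ converge in $[0,\infty]$. Group the flavors into classes of comparable $d_i$. Let $\tilde a$ consist of the blocks of $a$ within classes, multiplied by the limiting ratios.

The blocks of $dA_Nd^{-1}$ with $d_i/d_j\to0$ tend to zero in norm, and what remains is triangular. Hence $\liminf G_N\ge\Phi(\tilde a)$. If $d_i/d_j\to\infty$, then $a_{ij}=0$, since otherwise this block alone would make $\Phi$ diverge. Therefore $d^{(N)}a(d^{(N)})^{-1}\to\tilde a$ in norm, and $G\le\Phi(\tilde a)$.

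The $G_N$ are convex, because $g$ has nonnegative coefficients. Pointwise convergence of finite convex functions implies epi-convergence of their Legendre transforms [21, Theorems 7.17 and 11.34]. The minima in (9) are taken over bounded sets with a continuous entropy term, so $L_{A_N}\to L_a$. By convexity, the functions $\gamma$ converge at continuity points. ∎

This completes the proof of Proposition 1.

## 3. The Master Equation and the Voids

### 3.1 The Master Equation

Give each flavor $i$ two *ports*, $h=(i,+)$ and $h=(i,-)$. Write $\bar h$ for the other port of the same flavor, and $\alpha_h=\alpha_i$. Work with $2\times2$ matrices over the algebra, with $\operatorname{Tr}$ the sum of the traces of the diagonal entries. Set

$$e_{(i,+)}=\begin{pmatrix}p_i&0\\0&0\end{pmatrix},\quad e_{(i,-)}=\begin{pmatrix}0&0\\0&p_i\end{pmatrix},\quad w=\sum_hw_he_h=\begin{pmatrix}x&0\\0&y\end{pmatrix},\quad W=\begin{pmatrix}a\\r\end{pmatrix}.$$

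Other vectors indexed by ports are identified with operators in the same way as $w$. Define

$$\Psi(w)=\tau\log(W^\dagger wW),\qquad P=w^{1/2}W(W^\dagger wW)^{-1}W^\dagger w^{1/2},\qquad q_h=\frac{\operatorname{Tr}(e_hP)}{\alpha_h}.$$

Then $P$ is a projection, $\sum\alpha_hq_h=1$, and $\partial\Psi/\partial\log w_h=\alpha_hq_h$.

Put $n_{hh'}=\|e_hPe_{h'}\|_2^2$ and $\delta_h=\|e_hPe_h-q_he_h\|_2^2$. From $P^2=P$ we get

$$\sum_{h'\neq h}n_{hh'}=\alpha_hq_h(1-q_h)-\delta_h. \tag{10}$$

The Hessian of $\Psi$ in the variables $\log w$ is

$$Q(\zeta)=\operatorname{Tr}(P\zeta^2)-\operatorname{Tr}(P\zeta P\zeta)=\tfrac12\sum_{h\ne h'}n_{hh'}(\zeta_h-\zeta_{h'})^2\ \ge0. \tag{11}$$

It vanishes exactly when $\zeta$ commutes with $P$. For $\zeta=\operatorname{diag}(\zeta_+,\zeta_-)$, this means $\zeta_+a=a\zeta_-$.

The *master equation* is $q_h=w_h/(w_h+w_{\bar h})$ for all $h$, with $w>0$. Explicitly,

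$$\boxed{\ \tau_i\Big(a\,\frac1{a^\dagger xa+r^2y}\,a^\dagger\Big)=\tau_i\Big(\frac{r^2}{a^\dagger xa+r^2y}\Big)=\frac1{x_i+y_i},\qquad i=1,\dots,k.\ } \tag{12}$$

Its solutions are the critical points of the scale invariant function

$$\mathcal F(w)=\Psi(w)-\sum_i\alpha_i\log(x_i+y_i).$$

**Lemma 3.** *For every $w>0$,*

$$L(r)\le\Psi(w)+\sum_i\alpha_i\log\max_{h=(i,\pm)}\frac{\sqrt{q_h(1-q_{\bar h})}}{w_h}. \tag{13}$$

*If $w$ solves (12), then $L(r)=\mathcal F(w)$. If moreover $L$ is differentiable at $r$, then $\gamma(r)=\sum_i\alpha_iy_i/(x_i+y_i)$.*

*Proof.* For a positive vector $d=(d_h)$, let $Z=1-P+dP$. This operator is triangular with respect to $P$, so $\operatorname{Tr}\log ZZ^\dagger=2[\Psi(wd)-\Psi(w)]$. Also $ZZ^\dagger=1-P+dPd$. Jensen's inequality for the conditional expectation onto the span of the $e_h$ gives

$$\Psi(wd)\le\Psi(w)+\tfrac12\sum_h\alpha_h\log(1-q_h+q_hd_h^2).$$

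Insert this in (2), with $t_{(i,+)}=t_i$ and $t_{(i,-)}=1-t_i$, and use

$$\inf_{d>0}\big[\log(1-q+qd^2)-t\log d^2\big]=H(t)+t\log q+(1-t)\log(1-q).$$

The entropies cancel, leaving

$$B_r(t)\le\Psi(w)+\sum_h\alpha_ht_h\log\frac{\sqrt{q_h(1-q_{\bar h})}}{w_h}.$$

This implies (13).

At a solution of (12), the right side of (13) is $\mathcal F(w)$. For $t=q$, convexity shows that the infimum in (2) is attained at $w$, with the same value $\mathcal F(w)$. Thus $t=q$ is a maximizer, and (3) gives $\gamma$. ∎

For $k=1$, normalize $x=1-\gamma$ and $y=\gamma$, and let $F(\xi)=\tau\big((\xi-a^\dagger a)^{-1}\big)$. Then (12) becomes $r^2F\big(\gamma r^2/(\gamma-1)\big)=\gamma-1$, the master equation of [1, 3].

### 3.2 A Void for Each Set of Flavors

Call $S$ *admissible* if $a_{SS}$ has an inverse in $L^2$ of its corner. The empty set is admissible. The principal pivot transform [22] is

$$a^S=\begin{pmatrix}a_{SS}^{-1}&-a_{SS}^{-1}a_{SS'}\\ a_{S'S}a_{SS}^{-1}&a_{S'S'}-a_{S'S}a_{SS}^{-1}a_{SS'}\end{pmatrix}.$$

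It exchanges inputs and outputs on the flavors in $S$. Let $\nu_i=1$ on $S$ and $\nu_i=-1$ on $S'$, and define

$$K^S_{ij}=\frac{\|p_ia^Sp_j\|_2^2}{\alpha_i},\qquad \lambda_S(r)=\text{spectral radius of }\big(r^{2\nu_i}K^S_{ij}\big),\qquad I_S=\{r>0:\lambda_S(r)\le1\}. \tag{14}$$

For inadmissible $S$, put $I_S=\emptyset$. The function $\lambda_S$ is continuous, and it is log-convex in $s$ [23]. So $I_S$ is a closed subinterval of $(0,\infty)$, possibly empty.

Reading the equation

$$(r,\,-a)\,\xi=0,\qquad \xi=\begin{pmatrix}p_S+p_{S'}c\\p_{S'}+p_Sc\end{pmatrix} \tag{15}$$

block by block shows that it has a solution $c\in L^2$ exactly when $S$ is admissible. The solution is $c=(a/r)^S$. The matrix $(\|c_{ij}\|_2^2/\alpha_i)$ is diagonally similar to the one in (14).

**Lemma 4.** *For $r\in I_S$,*

$$L(r)=L_S(r):=\tau\big(p_S\log a_{SS}^\dagger a_{SS}\big)+\alpha(S')\log r^2.$$

*Thus the interior of $I_S$ is free of mass, and $\gamma=\alpha(S')$ there.*

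*Proof.* Let $T=p_Sa+rp_{S'}$. By (15), its inverse is $(p_{S'}+p_Sc)/r$, and $W=\xi T$. By triangularity, $D(T)=L_S(r)$.

Give the port $(i,\nu_i)$ the weight $1/u_i$ and the other port of flavor $i$ the weight $v_i$. Put $b=v^{1/2}cu^{1/2}$. Since $\xi^\dagger w\xi=u^{-1}+c^\dagger vc$,

$$\Psi(w)=L_S-\tau\log u+\tau\log(1+b^\dagger b). \tag{16}$$

In particular $B_r(1_S)=L_S$, so $L\ge L_S$.

After reordering the ports, $P$ is the projection onto the graph of $b$. Hence

$$q_{(i,-\nu_i)}\le\tau_i(bb^\dagger),\qquad 1-q_{(i,\nu_i)}\le\tau_i(b^\dagger b).$$

Since $\lambda_S\le1$, for each $\eta>0$ there are positive vectors $u,v$ with

$$\sum_j\|c_{ij}\|_2^2u_j\le(1+\eta)\alpha_iu_i,\qquad\sum_iv_i\|c_{ij}\|_2^2\le(1+\eta)\alpha_jv_j.$$

Both $\tau_i(bb^\dagger)$ and $\tau_i(b^\dagger b)$ are then at most $(1+\eta)u_iv_i$. The maximum in (13) is therefore at most $(1+\eta)u_i$, and

$$L\le L_S+\|b\|_2^2+\log(1+\eta).$$

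Scale $v$ to zero, and then let $\eta\to0$. ∎

For $k=1$, the intervals $I_\emptyset$ and $I_{\{1\}}$ are $r^2\ge\tau(a^\dagger a)$ and $r^{-2}\ge\tau((a^\dagger a)^{-1})$. They are the exterior and the hole of the single ring.

## 4. An Example: a Pseudo-Unitary Ensemble

Let $k=2$, with $\alpha_1=\alpha<\alpha_2=\beta$. Let $a$ be the hyperbolic rotation $\begin{pmatrix}\cosh\chi&\sinh\chi\\ \sinh\chi&\cosh\chi\end{pmatrix}$ between flavor 1 and an equally large part of flavor 2, and the identity on the rest. Then $\phi\in U(N_1,N_2)$.

With $\omega=\sinh^2\chi>0$ and $\vartheta=\omega/(1+\omega)$,

$$K^\emptyset=K^{\{1,2\}}=\begin{pmatrix}1+\omega&\omega\\ \frac\alpha\beta\omega&1+\frac\alpha\beta\omega\end{pmatrix},\qquad K^{\{1\}}=K^{\{2\}}=\begin{pmatrix}1-\vartheta&\vartheta\\ \frac\alpha\beta\vartheta&1-\frac\alpha\beta\vartheta\end{pmatrix}.$$

Put $R_1^2=1+\omega(\beta-\alpha)/\beta$ and $R_2^2=1+\omega/\beta$. Then (14) gives four voids:

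| $S$ | $I_S$ | $\gamma$ |
|---|---|---|
| $\{1,2\}$ | $(0,\,1/R_2]$ | $0$ |
| $\{2\}$ | $[1/R_1,\,1]$ | $\alpha$ |
| $\{1\}$ | $[1,\,R_1]$ | $\beta$ |
| $\emptyset$ | $[R_2,\,\infty)$ | $1$ |

By Theorem 5 below there are no others, and (12) holds between them. Two flavors thus produce three rings: two annuli of mass $\alpha$ each, and the unit circle with mass $\beta-\alpha$.

To solve (12), put $z_i=x_i+r^2y_i$ and $\sigma_i=x_i+y_i$. Then

$$\mathcal F=\alpha\log\big[z_1z_2+\omega r^2(x_1+x_2)(y_1+y_2)\big]+(\beta-\alpha)\log z_2-\alpha\log\sigma_1-\beta\log\sigma_2.$$

For $r\ne1$, the sums $x_1+x_2$ and $y_1+y_2$ depend only on $z_1+z_2$ and $\sigma_1+\sigma_2$. Stationarity therefore allows the normalization $\sigma_i=\alpha_i$. It follows that $y_1+y_2=\gamma$ and $z_1+z_2=1+(r^2-1)\gamma$. Varying $\gamma$ and $z_2$ gives

$$(r^2-1)z_2=\omega r^2(2\gamma-1),\qquad \beta(z_1+z_2)z_2-z_2^2+(\beta-\alpha)\omega r^2\gamma(1-\gamma)=0.$$

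Hence, for $R_1<r<R_2$, the quantity $\Gamma=2\gamma-1$ is the positive root of

$$\Big[\frac{4\omega r^2}{(r^2-1)^2}-1\Big]\Gamma^2-2\beta\,\frac{r^2+1}{r^2-1}\,\Gamma-(\beta-\alpha)=0.$$

Setting $\gamma=\beta$ and $\gamma=1$ returns $R_1$ and $R_2$, an independent check of (14).

## 5. The Shape of the Eigenvalue Distribution: the Multi-Ring Theorem

A *ring* is a connected component of the support of $\mu_a$. It is an annulus, which may degenerate to a disk, a circle or the origin. A *void* is an open annulus, centered at the origin, of measure zero.

Call $r$ *exceptional* if $a^\dagger ga=r^2g$ for some $g\in\mathbb R^k$ with nonzero entries, as happens for $r=1$ in Section 4. Taking determinants gives $\log r^2=D(a)$, so at most one radius is exceptional.

**Theorem 5 (Multi-Ring Theorem).**

*(a) In every model, the value of $\gamma$ in any void is a subset sum of $\alpha_1,\dots,\alpha_k$. The number of rings is at most the number of distinct nonzero subset sums. In particular it is at most $2^k-1$, and at most $k$ if the $\alpha_i$ are equal.*

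*(b) Let $a$ be irreducible, and let $r>0$ lie in none of the intervals $I_S$. Then (12) has a solution. Unless $r$ is exceptional, $\mu_a$ has a real analytic, strictly positive density near $|z|=r$. Thus, up to finitely many circles, the voids are exactly the annuli $|z|\in I_S$.*

*(c) For every $k$, both bounds $2^k-1$ and $k$ are attained.*

Lemma 2 reduces any model to irreducible ones, so (b) determines the shape in general. For $k=1$, part (a) is the Single Ring Theorem.

One might expect at most one ring per flavor. But a small flavor sees the others through a Schur complement that differs from void to void, and it can therefore place a ring in each of their voids. The labelling of voids resembles that of the complement of an amoeba by lattice points [24]. Here, out of all the exponents $m$ in (5), only the corners of the box can label a void.

### 5.1 Only Two Scales Occur

Let $a$ be irreducible. I shall use the following observation.

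**(R)** *Let $J\neq\emptyset$ and $E=\operatorname{diag}(p_J,p_J)$. If an $L^2$ array $\Xi$ with two rows satisfies $\Xi=E\Xi$, $(r,-a)\Xi=0$ and $\operatorname{rank}\Xi\ge\alpha(J)$, then $J=[k]$.*

Indeed, $\Xi=W\Xi_-/r$, where $\Xi_-$ is the lower row. So $\Xi_-$ has rank at least $\alpha(J)$, and its range projection is $p_J$. Since $p_{J'}a\Xi_-=0$, we get $a_{J'J}=0$.

**Proposition 6.** *If (12) has no solution at $r$, then $r\in I_S$ for some $S$.*

*Proof. Step 1: approximate solutions.* Fix $R>1$. Map the cube $[1/R,R]^{2k}$ into itself by replacing each $w_{\bar h}$ with the point of $[1/R,R]$ nearest to $w_h(1-q_h)/q_h\in[0,\infty]$. This map is continuous, so it has a fixed point $w$ by Brouwer's theorem. With $q^0_h=w_h/(w_h+w_{\bar h})$, the fixed point satisfies

$$q_h<q_h^0\ \Rightarrow\ w_{\bar h}=R,\qquad\qquad q_h>q_h^0\ \Rightarrow\ w_{\bar h}=1/R. \tag{17}$$

We have $\sum\alpha_hq_h=\sum\alpha_hq_h^0=1$ and $q\neq q^0$. So both values $R$ and $1/R$ occur among the weights.

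Let $\hat\imath$ and $\check\imath$ be the heavier and lighter ports of flavor $i$, with weights $M_i\ge m_i$. By (17), $q_h$ is at least as far from $\frac12$ as $q^0_h$ is. Therefore $q_h(1-q_h)\le m_i/M_i$ for both ports of $i$. By (10), distinct ports $h,h'$ of flavors $i,j$ satisfy

$$n_{hh'}\le\min(m_i/M_i,\ m_j/M_j). \tag{18}$$

Consider $\Pi=w^{-1/2}Pw^{1/2}$. It obeys $(r,-a)\Pi=0$ and has the same diagonal blocks as $P$. By (18), its other blocks obey

$$\|\Pi_{hh'}\|_2^2=\frac{w_{h'}}{w_h}\,n_{hh'}\le\min\Big(\frac{M_j}{M_i},\ \frac{m_j}{m_i}\Big). \tag{19}$$

*Step 2: the lowest class.* Let $R\to\infty$ along a sequence on which the heavier ports are fixed and all ratios of weights converge in $[0,\infty]$. Let $J_0$ be the set of flavors whose $M_j$ has the smallest order of magnitude. Let $J\subset J_0$ consist of those whose $m_j$ has the smallest order within $J_0$.

For $j\in J$, the right side of (19) is bounded for all $i$, and it tends to zero for $i\notin J$. Along a subsequence, $\Pi E$ therefore converges weakly in $L^2$ to some $\Xi$ with $\Xi=E\Xi$ and $(r,-a)\Xi=0$.

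*Step 3: $m_j/M_j\to0$ on $J$.* Suppose not. Then all weights on $J$ are comparable.

For large $R$ none of them equals $R$. Otherwise $J_0=[k]$ and all $2k$ weights would be of order $R$, although $1/R$ occurs. By (17), $q_h\ge q^0_h$ on the ports of $J$, so $\operatorname{Tr}(EPE)\ge\alpha(J)$.

Now $\Xi$ is similar to the weak limit of $EPE$. That limit is a positive contraction with trace at least $\alpha(J)$, so its rank is at least $\alpha(J)$. By (R), $J=[k]$. Then all weights are comparable, which is impossible because both $R$ and $1/R$ occur.

*Step 4: identification of the limit.* For $j\in J$ and large $R$ we now have $m_j<R$ and $M_j>1/R$. So (17) gives

$$q_{\hat\jmath}\ge q^0_{\hat\jmath}\to1,\qquad q_{\check\jmath}\le m_j/M_j.$$

Thus $\Pi_{\hat\jmath\hat\jmath}\to e_{\hat\jmath}$. For distinct $i,j\in J$, (18) gives $\Pi_{\hat\imath\hat\jmath}\to0$. The corner of $\Xi$ on the heavier ports of $J$ is therefore the identity, and (R) gives $J=[k]$.

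Let $S=\{i:\hat\imath=(i,+)\}$. The heavier columns of $\Xi$ form a solution $\xi$ of (15), with $c_{ij}=\Xi_{\check\imath\hat\jmath}$. In particular, $S$ is admissible.

Finally, $\sum_jn_{\check\imath\hat\jmath}\le\alpha_iq_{\check\imath}\le\alpha_im_i/M_i$, which reads

$$\sum_j\frac{\|\Pi_{\check\imath\hat\jmath}\|_2^2}{M_j}\le\frac{\alpha_i}{M_i}.$$

Put $u_j=\lim M_1/M_j\in(0,\infty)$. Weak lower semicontinuity of the norm gives $\sum_j\|c_{ij}\|_2^2u_j\le\alpha_iu_i$. Hence $\lambda_S(r)\le1$. ∎

### 5.2 The Density Between the Voids

Let $w$ solve (12) at a radius that is not exceptional. The Hessian of $\mathcal F$ in $\log w$ is

$$\mathcal H(\zeta)=Q(\zeta)-Q_0(\zeta),\qquad Q_0(\zeta)=\tfrac12\sum_h\alpha_hq_h(1-q_h)(\zeta_h-\zeta_{\bar h})^2.$$

Call $\zeta$ *even* if $\zeta_{\bar h}=\zeta_h$, and *odd* if $\zeta_{\bar h}=-\zeta_h$.

On even vectors, $\mathcal H=Q$. An even vector commuting with $P$ commutes with $a$, and is constant by irreducibility. So $\mathcal H$ is positive definite on even vectors modulo constants.

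On odd vectors, (10) and (11) give

$$\mathcal H(\zeta)=-2\sum_h\delta_h\zeta_h^2-\tfrac12\sum_{h\neq h'}n_{hh'}(\zeta_h+\zeta_{h'})^2\le0. \tag{20}$$

Suppose this vanishes for some odd $\zeta\ne0$. Then the even vector $|\zeta|$ commutes with $P$, so we may take $\zeta_h=\pm1$. By (20), $P=q+P'$, where $P'$ anticommutes with $\zeta$.

The part of $P^2=P$ that anticommutes with $\zeta$ says that $q-\frac12$ anticommutes with $P'$. The even vector $\zeta(q-\frac12)$ therefore commutes with $P$. So $q=\frac12+\theta\zeta$ for a constant $\theta$ with $|\theta|<\frac12$.

It follows that $\zeta P+P\zeta=\zeta+2\theta$, and hence $P(\zeta-2\theta)P=0$. Equivalently, $W^\dagger w(\zeta-2\theta)W=0$. Since $w_h=(x_i+y_i)q_h$ and $q(\zeta-2\theta)=(\frac12-2\theta^2)\zeta$, this is

$$a^\dagger ga=r^2g,\qquad g_i=(x_i+y_i)\zeta_{(i,+)}.$$

That case was excluded, so $\mathcal H$ is negative definite on odd vectors.

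A form that is positive and negative definite on two complementary subspaces is nondegenerate. By the implicit function theorem, $w$ continues analytically in $s$, modulo scaling. By Lemma 3, $L$ is analytic near $r$.

A shift of $s$ acts on $\Psi$ as a shift of $\log w$ along $e_-=\operatorname{diag}(0,1)$. Hence $d^2L/ds^2$ is the stationary value of $Q(\zeta+e_-)-Q_0(\zeta)$. This value is a minimum over the even part of $\zeta$ and a maximum over the odd part. Taking the odd part to be zero gives

$$\frac{d^2L}{ds^2}\ \ge\ \min_{\zeta\ \mathrm{even}}Q(\zeta+e_-).$$

The minimum vanishes only if $\zeta_i=\zeta_j+1$ whenever $a_{ij}\neq0$. But $a\ne0$ by (12), and a nonzero irreducible model has a closed chain of nonzero blocks. Summing along the chain gives a contradiction. The density is therefore positive. Together with Proposition 6 and Lemma 4, this proves (b).

For (a), first let $a$ be irreducible. By (b), every void overlaps some $I_S$ in an interval, so $\gamma=\alpha(S')$ in that void. In general, Lemma 2 writes $\mu_a$ as a mixture over disjoint irreducible groups of flavors, and the subset sums add.

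The support is bounded, since $I_\emptyset$ contains all large $r$. Distinct maximal voids have distinct values of $\gamma$, and each ring is followed on its outer side by a void with $\gamma>0$. This proves (a).

### 5.3 Sharpness

For equal blocks, $a=\sum_jj\,p_j$ gives $k$ rings.

For the other bound I construct, by induction on $k$, a matrix $A$ with $k$ blocks and the following properties:

- the block sizes have distinct subset sums;
- every $A_{SS}$ is invertible;
- for every $S$ there is a radius $r_S$ with $\lambda_S(r_S)<1$.

By Lemma 4, $\mu_A$ then has $2^k$ voids with distinct values of $\gamma$, and hence $2^k-1$ rings. It is the limiting distribution of (1) for the matrices $A\otimes1_n$ as $n\to\infty$.

For $k=1$, take $A=1$. The three properties survive small perturbations and the replacement of $A$ by $A\otimes1_l$.

Given $A$ for $k$ flavors, I first arrange that the matrices $A_{SS}^{-1}$, $S\neq\emptyset$, padded with zeros, are linearly independent. The rational functions $Y\mapsto Y_{SS}^{-1}$ of a $k\times k$ matrix $Y$ are linearly independent, because their denominators are distinct irreducible polynomials. Some finite list $Y_1,\dots,Y_l$ witnesses this. Its direct sum, padded with an identity, is an example for any block sizes that are at least $l$. Independence is thus a nonempty Zariski-open condition, and it holds for a small perturbation of $A\otimes1_l$. Call the result $A$ again, and let $n$ be its size.

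Choose a linear functional $\ell$ with $\ell(A_{SS}^{-1})=r_\emptyset-r_S$ for all $S\ne\emptyset$. Write it as $\ell(X)=f^\dagger(X\otimes1_n)f'$ with vectors $f,f'$. For $m>n$, pad these vectors with zeros and set

$$\tilde A=\begin{pmatrix}r_\emptyset&f^\dagger\\f'&A\otimes1_m\end{pmatrix},$$

where the first coordinate is a new flavor $0$. The subset sums of the sizes remain distinct.

For $S\subset[k]$, the $(0,0)$ entry of $\tilde A^S$ is $r_S$, and its part on the old flavors is $A^S\otimes1_m$. Pivoting also on $0$ replaces $r_S$ by $1/r_S$ and changes the old part by a rank-one matrix. That matrix and the mixed blocks have Frobenius norms independent of $m$.

In $K_{ij}$, the squared Frobenius norm of a block is divided by the size of flavor $i$. As $m\to\infty$, the new matrices $K$ therefore tend to block triangular ones, and

$$\tilde\lambda_S(r)\to\max\big(r_S^2/r^2,\ \lambda_S(r)\big),\qquad\tilde\lambda_{S\cup\{0\}}(r)\to\max\big(r^2/r_S^2,\ \lambda_S(r)\big).$$

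The first limit is less than $1$ slightly above $r_S$, and the second is less than $1$ slightly below $r_S$. For large $m$, every void has split in two. This completes the induction and the proof of Theorem 5. ∎

## 6. Boundary Values and Universal Features of Ring Splitting

Let $a$ be irreducible, and suppose $a_{SS}$ has a bounded inverse. Let $R$ be a radius that is not exceptional, with $\lambda_S(R)=1$.

The matrix $(\|c_{ij}\|_2^2)$ is irreducible: if $c_{J'J}=0$, apply (R) to $\xi p_J$. Its Perron vectors, defined by

$$\sum_j\|c_{ij}\|_2^2u_j=\lambda_S\alpha_iu_i,\qquad\sum_iv_i\|c_{ij}\|_2^2=\lambda_S\alpha_jv_j,\qquad\tau(uv)=1,$$

can therefore be chosen positive and analytic in $r$. At $r=R$, put

$$b=v^{1/2}cu^{1/2},\qquad\kappa=\|b^\dagger b-uv\|_2^2.$$

**Proposition 7.** *We have $\kappa>0$. Near $R$,*

$$L(r)=L_S(r)+f(r)\,\big(\lambda_S(r)-1\big)_+^2,$$

*where $f$ is analytic and $f(R)=1/(2\kappa)$.*

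*Proof.* At $R$ we have $\tau_i(b^\dagger b)=\tau_i(bb^\dagger)=u_iv_i$. Hence

$$\kappa=\tau\big((b^\dagger b)^2\big)-\tau(u^2v^2)=\|bb^\dagger-uv\|_2^2.$$

If $\kappa=0$, then $b$ commutes with $uv$, so $uv=1$ and $c^\dagger vc=v$. Multiply by $T^\dagger$ and $T$ from Lemma 4, and use $cT=p_{S'}a+rp_S$. This gives $a^\dagger\nu va=R^2\nu v$, which was excluded.

By (16), for general positive $u,v$,

$$\mathcal F-L_S=\tau\log(1+b^\dagger b)-\tau\log(1+uv).$$

Evaluate this at $\big(u+u',\,\varepsilon(v+v')\big)$, where $u,v$ are the Perron vectors and $\tau(vu')=\tau(uv')=0$. For $\varepsilon>0$, the variables $(u',v',\varepsilon)$ are coordinates modulo the scaling symmetry. The result is $\varepsilon$ times an analytic function of the form

$$\lambda_S-1+\sum_{i,j}v'_i\big(\|c_{ij}\|_2^2-\alpha_i\delta_{ij}\big)u'_j+O(\varepsilon).$$

The bilinear form is nondegenerate at $R$, because the Perron root is simple. The implicit function theorem solves the stationarity equations for $u'$ and $v'$, which vanish at $\varepsilon=0$. What remains is $\varepsilon\,\mathcal G(\varepsilon,r)$, with $\mathcal G$ analytic and

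$$\mathcal G(0,r)=\lambda_S(r)-1,\qquad\partial_\varepsilon\mathcal G(0,R)=-\kappa/2.$$

Its critical point $\varepsilon(r)$ is $\lambda_S-1$ times an analytic function equal to $1/\kappa$ at $R$. The critical value is $-\varepsilon^2\partial_\varepsilon\mathcal G=f(r)(\lambda_S-1)^2$.

If $\lambda_S>1$, then $\varepsilon>0$, so we have a solution of (12) and Lemma 3 applies. If $\lambda_S\le1$, Lemma 4 applies. ∎

Below, dots denote derivatives with respect to $s=\log r^2$ at $R$.

*A. Sharp edges.* First-order perturbation theory gives $\dot\lambda_S=\sum_i\alpha_i\nu_iu_iv_i$. If this is nonzero, the density jumps from zero to

$$\rho(R)=\frac{\big(\sum_i\alpha_i\nu_iu_iv_i\big)^2}{\pi R^2\,\|b^\dagger b-uv\|_2^2}. \tag{21}$$

For $k=1$ and $\sigma=a^\dagger a$, this gives $2\pi\rho=2R^2/\operatorname{Var}\sigma$ at the outer edge and $2\pi\rho=2R^{-6}/\operatorname{Var}(\sigma^{-1})$ at the inner edge. These are the boundary values of [2, 3].

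*B. The splitting of a ring.* As $a$ varies, a new void opens when the minimum of $\lambda_S$ falls through $1$. At the transition $\dot\lambda_S=0$, and

$$\rho=\frac{3\,\ddot\lambda_S^{\,2}}{2\pi\kappa R^2}\,\Big(\log\frac{r^2}{R^2}\Big)^2+O\big(|r-R|^3\big). \tag{22}$$

This transition cannot occur for $k=1$, where both functions $\lambda_S$ are strictly monotone. A similar alternative between jumps and quadratic zeros is known for deformed circular elements [25].

*C. Rings of positive width.* A generic small perturbation of the matrix in Section 5.3, taken of size at least two, is irreducible. It also has no exceptional radius, since such a radius forces the spectrum of $A$ to be symmetric under inversion in a circle. By Lemma 4, Theorem 5(b) and Proposition 7, $L$ is then continuously differentiable, and no circle carries mass. The bound $2^k-1$ is therefore attained by annuli of positive width.

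The shape results above concern the limiting measure. They allow $o(N)$ eigenvalues inside a void, and the edge formulas (21) and (22) have been proved only when $a_{SS}^{-1}$ is bounded.
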